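\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\usepackage{bm}

\begin{document}

\title{The zeroth law determines the effective temperature of a finite system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We allow the effective temperature of a finite stationary system to be any function of its occupation probabilities and transition frequencies. We require only that it be continuous and monotone on two-state systems, and that a system whose parts share a temperature have that temperature. We prove that, up to a relabeling of isotherms, it must be the number of jumps per unit time divided by the Shannon entropy. Neither a characteristic timescale nor detailed balance is assumed. This corrects and strengthens Huntsman's uniqueness result and identifies the timescale that it left open. The temperature is intensive and extends to countable systems. We evaluate it for a classical Bose gas, and show that one calibration puts it within $18\%$ of the bath temperature for any number of independent spins in an Ohmic bath.
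\end{abstract}

\maketitle

\paragraph{Introduction.}

The entropy of a finite stationary system can be read off from a record of its trajectory. Its temperature usually cannot, since dynamical and operational definitions start from a Hamiltonian \cite{Rugh}, \cite{JM}. Building on \cite{FH} and \cite{Ford}, Huntsman \cite{H09} proposed a remedy. For a system with state probabilities $\bm{p} = (p_1,\dots,p_n)$ and a characteristic time $t_\infty$ he obtained
\begin{equation}
\label{eq:old}
\Theta_H = \frac{K}{t_\infty \lVert \bm{p} \rVert \sqrt{\lVert \bm{\gamma} \rVert^2 + 1}}, \quad \gamma_k := \frac{1}{n}\sum_j \log \frac{p_j}{p_k},
\end{equation}
where $K$ is a constant, and argued that no other temperature is compatible with the Gibbs relation and with scaling in time. The theory was developed further in \cite{H10}, \cite{H21}, \cite{H22}.

Three problems remain. The uniqueness argument rests on a geometric lemma that, as we show below, is really an extra assumption. The temperature \eqref{eq:old} is not intensive for the usual timescales. And $t_\infty$ itself is undetermined. Recurrence and mixing times have both been tried, and \cite{H22}, which notes that intensivity excludes the mixing time as an exact answer, names the choice of $t_\infty$ as the central theoretical obstacle to the program.

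We settle all three by replacing the geometric lemma with the zeroth law, applied to the parts into which coarse-graining divides a system. The unknown temperature may depend in any way on the probabilities and on all the transition frequencies, so no timescale is chosen in advance. The answer (equation \eqref{eq:temperature}) is nevertheless a function of occupation times alone: it is a constant times the jump rate divided by the entropy. The zeroth law fixes the isotherms, and scaling is needed only to label them.

Lloyd \cite{Lloyd} observed, from quantum speed limits, that thermodynamic temperature governs the number of operations per bit per second that matter can perform (see also \cite{Frank}). Our formula has the same reading, and what we add is the proof that it is forced. The jump rate is the dynamical activity of nonequilibrium physics \cite{BMW}. Entropy enters through a conditional form of the functional equation behind Faddeev's characterization \cite{Faddeev}, \cite{Tverberg}, \cite{Maksa}. A different data-driven construction, with a zeroth law based on energy exchange, appears in \cite{DCL}.

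\paragraph{What scaling leaves open.}

In \cite{H09} the occupation times $\bm{t} := t_\infty \bm{p}$ are mapped to $\bm{H} := (E_1,\dots,E_n,\Theta)$, where $\sum_k E_k = 0$ and $p_k \propto e^{-E_k/\Theta}$. These conditions give $E_k = \Theta\gamma_k$, and scaling gives $\Theta = \Phi(\bm{p})/t_\infty$ for some $\Phi$. The ``radial foliation lemma'' then asserts that $\lVert \bm{H} \rVert$ depends only on $\lVert \bm{t} \rVert$, which selects \eqref{eq:old}.

However, \emph{every} smooth positive $\Phi$ yields a diffeomorphism $\bm{t} \mapsto \bm{H}$ that respects the Gibbs relation and scaling, and
\begin{equation}
\lVert \bm{H} \rVert \cdot \lVert \bm{t} \rVert = \Phi(\bm{p}) \lVert \bm{p} \rVert \sqrt{\lVert \bm{\gamma} \rVert^2 + 1}.
\end{equation}
For $\Phi \equiv 1$ the right side is unbounded, so the lemma fails. A map can send rays to rays without sending spheres to spheres.

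The choice \eqref{eq:old} also has a physical cost. For $N$ independent copies of a system, its denominator is
\begin{equation}
\label{eq:drift}
t_\infty \lVert \bm{p} \rVert^N \sqrt{N n^{N-1} \lVert \bm{\gamma} \rVert^2 + 1}.
\end{equation}
If $\bm{p}$ is not uniform then $n\lVert \bm{p} \rVert^2 > 1$. So $\Theta_H$ vanishes exponentially in $N$ unless $t_\infty$ is itself exponentially small.

\paragraph{Systems and their parts.}

A \emph{system} $A$ is a finite set of at least two states, with weights $m_k > 0$ and fluxes $J_{jk} \ge 0$ for $j \ne k$. We require that the fluxes be \emph{balanced}, $\sum_k J_{jk} = \sum_k J_{kj}$, and \emph{connected}, meaning that the directed graph of positive fluxes is strongly connected. One should think of $m_k$ as the time spent in state $k$ during a long record, and of $J_{jk}$ as the number of jumps from $j$ to $k$. We therefore identify systems that differ by a relabeling, or by a common factor in $\bm{m}$ and $J$. The probabilities are $\bm{p} = \bm{m}/|\bm{m}|$, where $|\bm{m}| := \sum_k m_k$.

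Every stationary ergodic jump process with finitely many states and a finite jump rate defines a system. Conversely, every system comes from the Markov process with rates $J_{jk}/m_j$. We call a system \emph{reversible} if $J$ is symmetric, as it must be for two states. A \emph{link} of activity $w$ between two states is a flux $w/2$ in each direction.

The \emph{activity} and \emph{entropy} of $A$ are
\begin{equation}
a(A) := \sum_{j \ne k} J_{jk}, \quad S(A) \equiv S(\bm{m}) := \sum_k m_k \log \frac{|\bm{m}|}{m_k}.
\end{equation}
With $\psi(x) := x \log x$ we have $S(\bm{m}) = \psi(|\bm{m}|) - \sum_k \psi(m_k)$. Both $a$ and $S$ are homogeneous of degree one, so $\rho(A) := a(A)/S(A)$ is well defined.

Now partition the states into two or more cells. The \emph{quotient} has the cells as its states, with weights and fluxes summed and jumps inside a cell ignored. It is always a system. Each cell inherits the weights of its states and the fluxes between them. (These are the projection and restriction chains of \cite{JSTV}.) Call the partition \emph{proper} if every cell with more than one state is a system. Its \emph{parts} $A_i$ are these cells together with the quotient. Directly from the definitions,
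\begin{equation}
\label{eq:additive}
a(A) = \sum_i a(A_i), \qquad S(A) = \sum_i S(A_i).
\end{equation}

\paragraph{Two postulates.}

Let $\Theta$ assign a positive number to every system. We ask for two properties.

\emph{Admissibility.} On two-state systems $\Theta$ is continuous, and for fixed weights it increases strictly from $0$ to $\infty$ as the activity does.

\emph{The zeroth law.} If all the parts of a proper partition of $A$ have temperature $\theta$, then $\Theta(A) = \theta$.

The first is the topological admissibility of \cite{FH}, \cite{H09}, imposed at fixed $\bm{p}$ and only for two states. The second is a property of temperature in the canonical ensemble. If each cell $C$ is in a Gibbs state at $\theta$, and the cells have Gibbs probabilities at $\theta$ for their free energies $-\theta \log Z_C$, then the whole is in a Gibbs state at $\theta$. The postulate also contains intensivity. Indeed, if we partition a product of independent systems by the state of the first factor, then the quotient is the first factor and every cell is a copy of the second.

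\paragraph{Preliminaries.}

Assume both postulates. We shall determine $\Theta$ first for two-state systems, then for reversible ones, and then in general. Each step builds an auxiliary system that divides into equally hot parts in two different ways, so that the zeroth law forces two temperatures to agree.

\paragraph{The thermometer lemma.}

\emph{There is an increasing homeomorphism $F$ of $(0,\infty)$ such that $\Theta = F(\rho)$ on two-state systems.}

To prove this, let $g_\theta(u,v)$ be the activity at which the system with weights $u,v$ has temperature $\theta$. This function is positive, symmetric and homogeneous of degree one in $(u,v)$, and it is an increasing homeomorphism of $(0,\infty)$ in $\theta$. It is also continuous in $(u,v)$, because the temperatures at activities $g_\theta(u,v) \pm \epsilon$ stay on opposite sides of $\theta$ when the weights are perturbed.

Fix $\theta$ and $x,y,z > 0$, and put
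\begin{equation}
\begin{aligned}
d_1(\theta') &:= g_\theta(x+y,z) - g_{\theta'}(y,z), \\
d_2(\theta') &:= g_{\theta'}(x,y+z) - g_\theta(x,y).
\end{aligned}
\end{equation}
We claim that $d_1(\theta)$ and $d_2(\theta)$ are equal whenever both are positive. As $\theta'$ runs from $0$ to $\infty$, $d_1$ falls from a positive value to $-\infty$, while $d_2$ rises from a negative value to $+\infty$. They therefore cross at some $\theta'$. Their common value $d$ there lies between $d_1(\theta)$ and $d_2(\theta)$, so $d > 0$.

Take three states with weights $x,y,z$. Give the links $12$, $23$ and $13$ the activities $g_\theta(x,y)$, $g_{\theta'}(y,z)$ and $d$. For the partition $\{1,2\},\{3\}$, the quotient has activity $g_{\theta'}(y,z) + d = g_\theta(x+y,z)$, so both parts have temperature $\theta$. For the partition $\{1\},\{2,3\}$, the quotient has activity $g_\theta(x,y) + d = g_{\theta'}(x,y+z)$, so both parts have temperature $\theta'$. Hence $\theta' = \theta$, which proves the claim.

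Appendix \ref{sec:functional} shows that the claim forces $g_\theta(u,v) = \lambda(\theta) S(u,v)$ for some $\lambda(\theta) > 0$. Then $\lambda$ is an increasing homeomorphism of $(0,\infty)$, and the lemma holds with $F := \lambda^{-1}$.

The function $F^{-1} \circ \Theta$ also satisfies both postulates. In the next two lemmas we may therefore assume that $\Theta = \rho$ on two-state systems.

\paragraph{The reservoir lemma.}

\emph{$\Theta = \rho$ on every reversible system.}

Let $A$ be reversible, with weights $p_1,\dots,p_n$ summing to one, and let $\theta := \Theta(A)$. We adjoin a state $0$ of large weight $M$. Put $M_k := M + p_1 + \dots + p_k$ and
\begin{equation}
\label{eq:r}
r := \frac{a(A) + \theta S(M,1)}{S(\bm{p}) + S(M,1)},
\end{equation}
\begin{equation}
w_k := r S(M_{k-1},p_k) - 2\sum_{1 \le j < k} J_{jk}.
\end{equation}
As $M \to \infty$ we have $r \to \theta$ and $S(M_{k-1},p_k) \to \infty$. Fix $M$ so large that every $w_k$ is positive. Join $0$ to each $k$ by a link of activity $w_k$, and call the resulting system $G$.

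The sum $\sum_k S(M_{k-1},p_k)$ telescopes to $S(\bm{p}) + S(M,1)$, so $\sum_k w_k = \theta S(M,1)$. Thus the partition $\{0\},\{1,\dots,n\}$ has two parts, $A$ and a two-state quotient, both at temperature $\theta$. So $\Theta(G) = \theta$.

On the other hand, let $G_k$ be the restriction of $G$ to $\{0,\dots,k\}$. It is symmetric and connected through $0$, so it is a system. We have $\Theta(G_1) = r$. Splitting $G_k$ into $G_{k-1}$ and $\{k\}$ gives a two-state quotient of activity $rS(M_{k-1},p_k)$, hence of temperature $r$. By induction $\Theta(G) = r$. Therefore $r = \theta$, and \eqref{eq:r} gives $a(A) = \theta S(\bm{p})$.

\paragraph{The circulation lemma.}

\emph{$\Theta = \rho$ on every system.}

The last argument fails if $A$ carries currents, since $G_k$ need not be balanced. We use instead a reservoir that closes each jump of $A$ into a cycle. Let $A$ have weights $\bm{p}$, and put $\theta := \Theta(A)$ and $\Delta := a(A) - \theta S(\bm{p})$. We must show that $\Delta = 0$.

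The new system $G$ has states $(k,s)$, with column $k \in \{1,\dots,n\}$ and row $s \in \{0,1,2\}$. The rows have weights $\bm{p}$, $M\bm{u}$ and $M\bm{v}$, where $\bm{u} \ne \bm{v}$ are fixed positive probability vectors. Write $S_G$ for the entropy of $G$, and $S_{\rm row}$ and $S_{\rm col}$ for the total entropies of its rows and of its columns. By \eqref{eq:additive}, $I := S_G - S_{\rm row} - S_{\rm col}$ equals
\begin{equation}
S(\bm{p} + M\bm{u} + M\bm{v}) - S(\bm{p}) - MS(\bm{u}) - MS(\bm{v}).
\end{equation}
Thus $I/M \to S(\bm{u}+\bm{v}) - S(\bm{u}) - S(\bm{v})$ as $M \to \infty$, and this limit is positive by strict concavity of Shannon entropy. Define $r := \theta + \Delta/S_G$, which is positive because $S_G > S(\bm{p})$, and
\begin{equation}
\label{eq:d}
\begin{aligned}
d &:= \theta(S_G - S_{\rm row}) - rS_{\rm col} - 3a(A) \\
&= \theta I - \Delta S_{\rm col}/S_G - 3a(A).
\end{aligned}
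\end{equation}
Since $0 < S_{\rm col}/S_G < 1$, we can fix $M$ so large that $d > 0$.

The flux of $G$ is the sum of five contributions.
\begin{enumerate}
\item Row $0$ carries the flux $J$ of $A$.
\item Rows $1$ and $2$ each carry a symmetric connected flux, scaled so that $\rho = \theta$.
\item Each column carries a symmetric connected flux, scaled so that $\rho = r$.
\item For each $j \ne k$, and for both $(s,s') = (1,2)$ and $(s,s') = (2,1)$, a flux $J_{jk}/2$ runs along the path
\[
(k,0) \to (j,s) \to (k,s') \to (j,0).
\]
\item A link of activity $d$ joins $(1,1)$ and $(2,2)$.
\end{enumerate}
Items 1 and 4 together are a sum of four-cycles, and the others are symmetric. So $G$ is balanced, and it is clearly connected. Every jump in items 4 and 5 changes both row and column, and item 4 has activity $3a(A)$.

Partition $G$ into rows. Item 4 contributes a flux $a(A)/2$ from each row to each other row, so the quotient is reversible. Its entropy is $S_G - S_{\rm row}$, and by \eqref{eq:d} its activity is
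\[
rS_{\rm col} + 3a(A) + d = \theta(S_G - S_{\rm row}).
\]
By the reservoir lemma, the quotient and rows $1$ and $2$ have temperature $\theta$. Row $0$ is $A$. Hence $\Theta(G) = \theta$. Adding the activities of these parts also gives $a(G) = \theta S_G + \Delta = rS_G$.

Now partition $G$ into columns. Each four-cycle projects to $j \to k \to j \to k \to j$, so this quotient is reversible too. Since $G$ and all its columns have $\rho = r$, so does the quotient, by \eqref{eq:additive}. The reservoir lemma and the zeroth law give $\Theta(G) = r$. Therefore $r = \theta$ and $\Delta = 0$.

\paragraph{The effective temperature.}

We can now state the main result.

\textbf{Theorem.} \emph{A positive function $\Theta$ on systems is admissible and obeys the zeroth law if and only if $\Theta = F(a/S)$ for an increasing homeomorphism $F$ of $(0,\infty)$. If in addition there is one system for which multiplying the fluxes by any $c > 0$ multiplies $\Theta$ by $c$, then $\Theta = Ka/S$ for all systems, with a single constant $K > 0$.}

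The three lemmas prove necessity. Conversely, $F(\rho)$ is plainly admissible, and by \eqref{eq:additive} a system whose parts share a value of $\rho$ has that value. Finally, the scaling hypothesis says that $F(c\rho_0) = cF(\rho_0)$ for one $\rho_0$ and all $c$, so $F$ is linear. This completes the proof. The first two lemmas use only reversible systems, so the theorem also holds within that class.

We adopt the linear scale from now on. Let $t_\infty := |\bm{m}|/a$ be the mean time between jumps, and let $t_k := t_\infty p_k$. Then
\begin{equation}
\label{eq:temperature}
\Theta = \frac{K}{t_\infty S(\bm{p})} = K \left( \sum_{k=1}^n t_k \log \frac{t_\infty}{t_k} \right)^{-1}.
\end{equation}
The Gibbs relation closes with $E_k = \Theta\gamma_k$, and these energies add when independent systems of equal temperature are combined. For parts at different temperatures, \eqref{eq:additive} gives the mixing rule
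\begin{equation}
\label{eq:mixing}
\Theta(A) = \frac{\sum_i S(A_i)\Theta(A_i)}{\sum_i S(A_i)}.
\end{equation}

The theorem also answers the question about the timescale. Consider any proposal $\Theta = \Phi(\bm{p})/\tau$, where the time $\tau$ is inversely proportional to the transition rates, and where $\Phi$ and $\tau$ are continuous on two-state systems. Such a proposal is admissible. It therefore obeys the zeroth law if and only if
\begin{equation}
\label{eq:timescale}
\tau = \text{const} \cdot \Phi(\bm{p}) S(\bm{p}) \, t_\infty.
\end{equation}
Up to a factor depending only on $\bm{p}$, \emph{the timescale must be the mean time between jumps}. In particular, exactly one timescale (up to a constant) makes \eqref{eq:old} obey the zeroth law, and it turns \eqref{eq:old} into \eqref{eq:temperature}.

No choice of $\Phi$ can rescue the relaxation time, the mixing time, or the mean inverse escape rate used in \cite{H09}. For three equally likely states joined in a path by links of activity $\epsilon$ and $1-\epsilon$, all of these times diverge as $\epsilon \to 0$, while the right side of \eqref{eq:timescale} stays fixed.

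\paragraph{Temperature of a classical Bose gas.}

The main example of \cite{H09} is a gas of $b$ particles with $B \ge 2$ internal states, or equivalently a closed queue \cite{GN}. A configuration is a vector $\alpha$ of $B$ nonnegative integers with sum $b$. If $\alpha_j > 0$, a particle moves from $j$ to $k \ne j$ at rate $q_jR_{jk}$, where $R$ is an irreducible stochastic matrix with invariant distribution $\pi$. With $\eta_j := \pi_j/q_j$, the stationary distribution is $\eta^\alpha/z_b$, where $z_b := \sum_{|\alpha| = b} \eta^\alpha$ \cite{GN}, \cite{H09}.

Removing $i \le b$ particles from state $j$ shows that $\mathbf{P}(\alpha_j \ge i) = \eta_j^i z_{b-i}/z_b$. The case $i = 1$ gives the jump rate $\nu z_{b-1}/z_b$, where $\nu := \sum_j \pi_j(1-R_{jj})$. Summing over $i$ gives $\langle \alpha_j \rangle$, and the entropy is $\log z_b - \sum_j \langle \alpha_j \rangle \log \eta_j$. Hence for all $B$ and $b$,
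\begin{equation}
\Theta = \frac{K \nu z_{b-1}}{z_b \log z_b - \sum_{i=1}^b z_{b-i} \sum_j \eta_j^i \log \eta_j}.
\end{equation}

Suppose that $y_j := \eta_j/\eta_1 < 1$ for all $j \ge 2$. Then $\alpha_2,\dots,\alpha_B$ are independent geometric variables with ratios $y_j$, conditioned to have sum at most $b$. As $b \to \infty$ we get $z_b/\eta_1^b \to \prod_{j \ge 2}(1-y_j)^{-1}$ and $\langle \alpha_j \rangle \to y_j/(1-y_j)$ for $j \ge 2$. It follows that
\begin{equation}
\Theta \to \frac{K\nu}{\eta_1} \left( \sum_{j \ge 2} \frac{S(y_j,1-y_j)}{1-y_j} \right)^{-1},
\end{equation}
which is finite and positive. With the timescale of \cite{H09}, $\Theta_H$ tends to zero in this limit, because that timescale and $\lVert \bm{p} \rVert$ are bounded below while $\lVert \bm{\gamma} \rVert$ diverges.

\paragraph{Discussion.}

Four remarks clarify the scope of the theorem.

First, three natural weakenings of the postulates all destroy uniqueness. If the zeroth law is imposed only on independent products, then $S$ may be replaced by any R\'enyi entropy. If continuity is dropped, then $S(\bm{p})$ may be replaced by $S(\bm{p}) + \sum_k \delta(p_k)^2/p_k$ for a nonzero derivation $\delta$ of $\mathbb{R}$, since this obeys the same chain rule \cite{DM}.

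The third weakening is to impose the zeroth law only on reversible systems and lumpable partitions, i.e., those for which the generator preserves the functions that are constant on cells. The spectral gap is then another solution. To see this, suppose that all parts have gap $\theta$. On the functions constant on cells, the generator is that of the quotient. Their orthogonal complement is also invariant, and there the Dirichlet form is at least the sum of the cells' forms, hence at least $\theta$ times the squared norm. So the whole has gap $\theta$. The inverse relaxation time thus behaves like a temperature for lumpable coarse-grainings, though not for general ones.

Second, \eqref{eq:temperature} extends to countably many states, a case of the problem of infinite state spaces raised in \cite{H09}. Suppose that $|\bm{m}| = 1$ and that $a$ and $S$ are finite. Take any sequence of finite partitions, each refining the last, that eventually separates every pair of states. The quotients have activity $\sum J_{jk}$, summed over separated pairs, and entropy $-\sum_k p_k \log p(C_k)$, where $C_k$ is the cell containing $k$. By monotone convergence these tend to $a$ and $S$. So $Ka/S$ is the unique extension that is continuous under refinement, whichever partitions are used. By contrast, the factor multiplying $t_\infty$ in \eqref{eq:old} diverges along every such sequence. Diffusions have infinite activity and are not covered.

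Third, the temperature is easy to measure. A record with $N$ jumps and total occupation times $\bm{m}$ gives the estimate $KN/S(\bm{m})$, which converges almost surely by the ergodic theorem. No Markov assumption and no spectral computation is needed.

Finally, \cite{H09} notes that effective temperature lacks a purely information-theoretic interpretation. For a stationary Markov process $X_t$, the expansion $\mathbf{P}(X_\epsilon = k \mid X_0 = j) = \epsilon J_{jk}/m_j + O(\epsilon^2)$ for $j \ne k$ gives the conditional entropy $S(X_\epsilon \mid X_0) = (\epsilon/t_\infty)\log(1/\epsilon) + O(\epsilon)$, as in \cite{GW}. Therefore
\begin{equation}
\frac{\Theta}{K} = \lim_{\epsilon \downarrow 0} \frac{1}{\epsilon \log(1/\epsilon)} \cdot \frac{S(X_\epsilon \mid X_0)}{S(X_0)}.
\end{equation}
The temperature measures how fast the system renews its information, relative to the amount that it holds.

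\paragraph{Application to spins in a heat bath.}

No function of the trajectory can equal the bath temperature $T$ in general, since rescaling $T$ and the energies together at fixed rates leaves the process unchanged. A comparison requires a law for the rates. We take the golden-rule rates for an Ohmic bath \cite{Leggett}, with $k_B = 1$.

Consider $N$ Ising spins $\sigma_i$ with an arbitrary energy function. A single flip that changes the energy by $\omega$ occurs at rate $\kappa\omega/(e^{\omega/T}-1)$, read as $\kappa T$ if $\omega = 0$. If two neighboring configurations have Gibbs probabilities $u$ and $v$, the flux between them in either direction is $\kappa T L(u,v)$, where
\begin{equation}
L(u,v) := uv \, \frac{\log u - \log v}{u - v}, \quad L(u,u) := u.
\end{equation}
Appendix \ref{sec:inequality} shows that
\begin{equation}
\label{eq:LS}
L(u,v) < S(u,v) \le 2\log 2 \cdot L(u,v).
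\end{equation}
The sum of $S(u,v)$ over unordered neighboring pairs is the erasure entropy \cite{VW}
\[
S^- := \sum_i S(\sigma_i \mid \sigma_j,\ j \ne i),
\]
and $S^- \le S$ by the chain rule. Fix the scale by $K\kappa = \sqrt{(\log 2)/2}$, and put $c := \sqrt{2 \log 2} < 1.18$. Summing \eqref{eq:LS} over the pairs then gives
\begin{equation}
\frac{1}{c} \cdot \frac{S^-}{S} \le \frac{\Theta}{T} < c \cdot \frac{S^-}{S}.
\end{equation}

For independent spins $S^- = S$. The effective temperature is then within $18\%$ of the bath temperature for every $N$, every $T$ and every choice of level splittings. For interacting spins we always have $\Theta < cT$. If all flip energies satisfy $|\omega| \le \omega_0$, then also $S^-/S \ge S(u_0,1-u_0)/\log 2$ with $u_0 := (1+e^{\omega_0/T})^{-1}$, so $\Theta/T$ is bounded below uniformly in $N$. By \eqref{eq:drift}, $\Theta_H$ with the relaxation time admits no such bound, even for identical independent spins.

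\paragraph{Conclusion.}

The Gibbs relation and scaling leave an effective temperature undetermined by an arbitrary function of the probabilities and an arbitrary choice of timescale. Requiring that a system have the common temperature of its parts removes both freedoms, in and out of equilibrium. Huntsman's central claim, that a unique temperature can be computed from occupation times without a Hamiltonian, is then a theorem, with \eqref{eq:temperature} in place of \eqref{eq:old}.

\appendix

\section{\label{sec:functional}A conditional functional equation}

Let $g : (0,\infty)^2 \to (0,\infty)$ be continuous, symmetric and homogeneous of degree one. Put
\begin{equation}
\begin{aligned}
D_1 &:= g(x+y,z) - g(y,z), \\
D_2 &:= g(x,y+z) - g(x,y),
\end{aligned}
\end{equation}
and suppose that $D_1 = D_2$ on the open set $V \subset (0,\infty)^3$ where both are positive. We prove that $g = \lambda S$ for a constant $\lambda > 0$.

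If $D_1 = D_2$ held everywhere, this would be the classical fundamental equation of information \cite{Tverberg}, \cite{Maksa}. The difficulty is that $V$ depends on the unknown $g$. The local step below is the classical differentiation argument, and the remaining steps show that $V$ is the whole orthant.

For $g = S$, both $D_1$ and $D_2$ equal
\begin{equation}
\label{eq:W}
\begin{aligned}
W &:= \psi(x+y+z) - \psi(x+y) - \psi(y+z) + \psi(y) \\
&= \int_0^x \! \int_0^z \frac{ds \, ds'}{y+s+s'} > 0.
\end{aligned}
\end{equation}

\emph{Local form.} Let $h(s) := g(s,1-s)$. On the slice $x+y+z = 1$, the equation $D_1 = D_2$ reads
\begin{equation}
\label{eq:FEI}
h(z) + (1-z)h(u) = h(x) + (1-x)h(v),
\end{equation}
with $u := x/(1-z)$ and $v := z/(1-x)$. The map $(x,z) \mapsto (u,v)$ is a diffeomorphism of the open triangle onto the open unit square. We may therefore differentiate \eqref{eq:FEI} in the sense of distributions, using the chain rule \cite{Hormander}. Applying $y \, \partial_x \partial_z$ gives
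\begin{equation}
u(1-u)h''(u) = v(1-v)h''(v).
\end{equation}
One side is independent of $v$ and the other of $u$. So near any given point of $V$ on the slice, both equal a constant $-\lambda$.

The second derivative of $S(s,1-s)$ is $-1/[s(1-s)]$. Hence $\tilde h(s) := h(s) - \lambda S(s,1-s)$ is affine near the given values of $u$ and $v$. Now $\tilde h$ also satisfies \eqref{eq:FEI} locally, so $\tilde h(z) - \tilde h(x)$ is affine in $(x,z)$. Thus $\tilde h$ is affine near the given values of $x$ and $z$ as well.

By homogeneity, each of the four values of $g$ in $D_1$ and $D_2$ is locally $\lambda S$ plus a linear form in its two arguments. Since $S$ is not linear on any open set, $\lambda$ and the four forms are unique. They are therefore constant on each component of $V$. On such a component,
\begin{equation}
\label{eq:local}
D_1 = D_2 = \lambda W + \ell
\end{equation}
with $\ell$ linear.

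\emph{The sign of $\lambda$.} Suppose that $\lambda \le 0$ on some component. Starting from a point in it, move along the line on which $y$ and $x+z$ are fixed. By the first line of \eqref{eq:W}, $W$ is concave along this line. So $\lambda W + \ell$ is convex, and it is nondecreasing in at least one of the two directions.

In that direction we cannot leave $V$ while $x,z > 0$, because at a first exit point continuity and \eqref{eq:local} would give $D_1 = D_2 > 0$. Hence $D_1$ and $D_2$ remain at least as large as their initial value until $x \to 0$ or $z \to 0$. But $D_1 \to 0$ in the first case and $D_2 \to 0$ in the second. This contradiction shows that $\lambda > 0$ on every component.

\emph{Global form.} Let $f(y) := g(1,y)$, so that $f(y) = yf(1/y)$. On the line $x = z = 1$, both $D_1$ and $D_2$ equal $D(y) := f(y+1) - f(y)$. Put $\Omega := \{y > 0 : D(y) > 0\}$.

This open set is not empty. Otherwise $f(y+1) \le f(y)$ for all $y$, so $f$ is bounded on $[1,\infty)$, and $f(y) = yf(1/y) \to 0$ as $y \to 0$. That contradicts $f(y) \ge f(y+1) \to f(1) > 0$.

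Let $(y_-,y_+)$ be a component of $\Omega$. By the local form,
\begin{equation}
\label{eq:f}
f(y) = \lambda S(1,y) + c_0 + c_1 y \quad (y_- < y < y_+)
\end{equation}
with $\lambda > 0$. A formula of the same type, with the same $\lambda$, holds on $(y_- + 1, y_+ + 1)$. So on $(y_-,y_+)$, $D$ is $\lambda W(1,y,1)$ plus an affine function. By \eqref{eq:W}, $W(1,y,1)$ is convex and decreasing.

We claim that $D$ is decreasing on $(y_-,y_+)$. If $y_+ < \infty$, this holds because $D$ is convex and positive there and vanishes at $y_+$. If $y_+ = \infty$, the two formulas for $f$ overlap and so coincide, and then $D = \lambda W(1,y,1) + c_1$. In both cases $D$ cannot vanish at $y_-$, so $y_- = 0$. As this applies to every component, $\Omega = (0,y_+)$.

Letting $y \to 0$ in \eqref{eq:f} gives $c_0 \ge 0$. For $y > 1/y_+$ we have
\begin{equation}
\label{eq:frecip}
f(y) = yf(1/y) = \lambda S(1,y) + c_0 y + c_1,
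\end{equation}
which is strictly increasing. Hence $\Omega$ contains all large $y$, and $y_+ = \infty$. Now \eqref{eq:f} and \eqref{eq:frecip} both hold everywhere, so $c_0 = c_1$ and $g(u,v) = \lambda S(u,v) + c_0(u+v)$.

It follows that $D_1 = \lambda W + c_0 x$ and $D_2 = \lambda W + c_0 z$. Both are positive everywhere, so they are equal everywhere, and $c_0 = 0$.

\section{\label{sec:inequality}Comparing $L$ and $S$}

By homogeneity it suffices to prove \eqref{eq:LS} when $u+v = 1$. Put $\mu(s) := 1/(s^2+s+uv)$, and recall that
\[
\int_0^\infty \frac{ds}{(s+x)(s+y)} = \frac{\log x - \log y}{x-y}.
\]
Applying this to the pairs $(u,v)$, $(u,1)$ and $(v,1)$ gives
\begin{equation}
\frac{L}{uv} = \int_0^\infty \! \mu \, ds, \qquad \frac{S}{uv} = \int_0^\infty \frac{2s+1}{s+1} \, \mu \, ds.
\end{equation}
Thus $S/L$ is the $\mu$-weighted mean of an increasing function that exceeds $1$ for $s > 0$. This proves the left inequality.

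Since $uv \le 1/4$, replacing $uv$ by $1/4$ multiplies $\mu$ by the nondecreasing function $(s^2+s+uv)/(s^2+s+1/4)$. By Chebyshev's covariance inequality, this cannot lower the mean of an increasing function. So $S/L$ is largest at $u = v = 1/2$, where it equals $2\log 2$.

\begin{thebibliography}{99}

\bibitem{Rugh} H. H. Rugh, Phys. Rev. Lett. \textbf{78}, 772 (1997).

\bibitem{JM} A. Joye and M. Merkli, \emph{The contact temperature of arbitrary quantum states}, arXiv:2606.31969.

\bibitem{FH} D. Ford and S. Huntsman, \emph{Descriptive thermodynamics}, arXiv:cond-mat/0510030.

\bibitem{Ford} D. Ford, arXiv:cond-mat/0510291.

\bibitem{H09} S. Huntsman, \emph{Effective temperature for finite systems}, arXiv:0904.3881.

\bibitem{H10} S. Huntsman, \emph{Effective statistical physics of Anosov systems}, arXiv:1009.2127.

\bibitem{H21} S. Huntsman, \emph{Sampling and statistical physics via symmetry}, arXiv:2104.00753.

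\bibitem{H22} S. Huntsman, \emph{Physical geometry of channel degradation}, arXiv:2201.09081.

\bibitem{Lloyd} S. Lloyd, Nature \textbf{406}, 1047 (2000).

\bibitem{Frank} M. P. Frank, Comput. Sci. Eng. \textbf{4}(3), 16 (2002).

\bibitem{BMW} M. Baiesi, C. Maes, and B. Wynants, J. Stat. Phys. \textbf{137}, 1094 (2009).

\bibitem{Faddeev} D. K. Faddeev, Uspekhi Mat. Nauk \textbf{11}(1), 227 (1956).

\bibitem{Tverberg} H. Tverberg, Math. Scand. \textbf{6}, 297 (1958).

\bibitem{Maksa} Gy. Maksa, Utilitas Math. \textbf{21}, 267 (1982).

\bibitem{DCL} G.-R. Domenikos, L. Y. Chew, and V. Leong, arXiv:2604.24802.

\bibitem{JSTV} M. Jerrum, J.-B. Son, P. Tetali, and E. Vigoda, Ann. Appl. Probab. \textbf{14}, 1741 (2004).

\bibitem{GN} W. J. Gordon and G. F. Newell, Oper. Res. \textbf{15}, 254 (1967).

\bibitem{DM} Z. Dar\'oczy and Gy. Maksa, \emph{Nonnegative information functions}, Colloq. Math. Soc. J\'anos Bolyai \textbf{21}, 67 (1979).

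\bibitem{GW} P. Gaspard and X.-J. Wang, Phys. Rep. \textbf{235}, 291 (1993).

\bibitem{Leggett} A. J. Leggett \emph{et al.}, Rev. Mod. Phys. \textbf{59}, 1 (1987).

\bibitem{VW} S. Verd\'u and T. Weissman, IEEE Trans. Inf. Theory \textbf{54}, 5030 (2008).

\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, 1983), Sec. 6.1.

\end{thebibliography}

\end{document}
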